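\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rotationally symmetric Riesz gases by scaling]{Equilibrium measures for rotationally symmetric \\ Riesz gases: a proof by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Riesz gases in dimension $d\ge1$ with exponent $s\in[d-2,d)$. Byun, Forrester, Majumdar and Schehr found the external potential that produces a given equilibrium density on the unit ball, when that density is a power series in $|x|^2$. Their proof rests on an identity between two ${}_3F_2$ series. We give a short proof of their theorem which uses no summation or transformation formula for hypergeometric functions. For a monomial density, the error in the claimed formula is smooth at the origin and homogeneous of a degree that is not an even integer, so it is zero. The ${}_3F_2$ identity is recovered as a corollary.
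\end{abstract}

\maketitle

\section{Introduction}

Riesz gases are systems of particles that repel one another through a power of their distance. They include the Coulomb gases and the log gases of random matrix theory; see \cite{Lew22,Se24} for surveys. Their macroscopic density solves a variational problem, and few explicit solutions are known in higher dimensions. The oldest family is due to Riesz \cite{Riesz38}, for a ball with no external field.

To fix notation, let $d\ge1$, $s\in[d-2,d)$ and
\begin{equation}
g(x):=\begin{cases} \frac1s|x|^{-s}, & s\ne0,\\ -\log|x|, & s=0,\end{cases}\qquad x\in\R^d.
\end{equation}
We also write $g(r)$ for the value of $g$ on the sphere $|x|=r$. The energy in an external potential $V$ is
\begin{equation}\label{energy}
I_V[\nu]:=\iint g(x-y)\,d\nu(x)\,d\nu(y)+\int V(x)\,d\nu(x),
\end{equation}
defined on the probability measures $\nu$ for which both integrals converge absolutely. A measure is the \emph{equilibrium measure} for $V$ if it is the unique minimiser of $I_V$.

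Byun, Forrester, Majumdar and Schehr \cite{BFMS26} studied the inverse problem. They fix a probability measure of the form
\begin{equation}\label{mu}
d\mu(x)=\frac{d}{c_d}\bigg(\sum_{k=0}^\infty a_k|x|^{2k}\bigg)\mathbf 1_{\{|x|\le1\}}\,dx,\qquad c_d=\frac{2\pi^{d/2}}{\Gamma(d/2)},
\end{equation}
and look for a potential $V$ having $\mu$ as its equilibrium measure. By the Euler--Lagrange conditions \cite{Fr35}, this amounts to computing
\begin{equation}
U(x):=\int g(x-y)\,d\mu(y).
\end{equation}
Their main theorem \cite[Theorem~2.1]{BFMS26} gives the answer as an explicit series.

In the Coulomb case $s=d-2$, Newton's theorem makes the computation immediate. For $d-2<s<d$, the proof in \cite{BFMS26} applies the Funk--Hecke formula and a quadratic transformation of ${}_2F_1$, and splits the radial integral at $|y|=|x|$. This produces unwanted terms in $|x|^{2k+d-s}$. Their coefficients vanish by an identity between two ${}_3F_2$ series, which is proved by induction from binomial transforms and the Gauss sum. The dimension $d=1$ is treated separately. The same method has since been used for the quadratic potential with $s\in(d-3,d-2)$ in \cite{BLY26}. Another route to potentials of radial functions is the Mellin transform, which Dyda, Kuznetsov and Kwa\'snicki \cite{DKK17} used to express them as Meijer $G$-functions; see also \cite[Appendix~D]{CSW22}.

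The point of this paper is that the unwanted coefficients need not be computed. We cut the ball at a free radius $\tau>|x|$ and make three observations.
\begin{itemize}
\item The difference between the potential of the ball of radius $\tau$ and the series proposed for it does not depend on $\tau$.
\smallskip
\item For the density $|y|^{2k}$, this difference is therefore homogeneous of degree $2k+d-s$. It is also smooth at the origin, so it vanishes.
\smallskip
\item For $\tau<1$ all sums converge absolutely, so the general density follows by linearity.
\end{itemize}
The argument is the same in every dimension, and it includes $s=0$ without a passage to the limit. We do not revisit the applications in \cite{BFMS26}; the half-space conjecture made there has been proved in \cite{FIT26}.

\section{Main results}

\subsection{The potential of a prescribed density}

With $(x)_n=x(x+1)\cdots(x+n-1)$, put
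\begin{equation}\label{bn}
b_n:=\frac{(\frac s2+1)_{n-1}\,(\frac{s-d}{2}+1)_n}{2\,(\frac d2)_n\,n!},\qquad n\ge1.
\end{equation}
These numbers are positive if $s>d-2$ and zero if $s=d-2$. For a real sequence $\{a_k\}_{k\ge0}$, let
\begin{equation}\label{V}
V(x):=\begin{cases}
\displaystyle 2d\sum_{n=1}^\infty b_n\bigg(\sum_{k=0}^\infty\frac{a_k}{2n+s-2k-d}\bigg)|x|^{2n}, & d-2<s<d,
\medskip\\
\displaystyle \frac d2\sum_{k=0}^\infty\frac{a_k}{(k+1)(k+\frac d2)}\,|x|^{2k+2}, & s=d-2,
\end{cases}
\end{equation}
and
\begin{equation}\label{c}
c:=\frac{2d}{s}\sum_{k=0}^\infty\frac{a_k}{2k+d-s}\quad(s\ne0),\qquad
c:=2d\sum_{k=0}^\infty\frac{a_k}{(2k+d)^2}\quad(s=0).
\end{equation}

\begin{defn}[{\cite{BFMS26}}]
The sequence $\{a_k\}$ is \emph{admissible} if
\begin{equation}\label{norm}
\sum_{k=0}^\infty\frac{a_k}{2k+d}=\frac1d,
\end{equation}
the series $\sum_k a_kt^{2k}$ has a finite non-negative sum for each $t\in[0,1]$, and the series \eqref{V} converges for $|x|\le1$.
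\end{defn}

\begin{thm}[\textbf{Equilibrium measures with a prescribed radial density} {\cite{BFMS26}}]\label{Thm_main}
Let $d\ge1$ and $s\in[d-2,d)$. Let $\{a_k\}$ be admissible, and let $\mu$, $V$ and $c$ be given by \eqref{mu}, \eqref{V} and \eqref{c}.
\begin{itemize}
\item[\textup{(i)}] \textup{\textbf{(Hard wall)}} We have
\begin{equation}\label{EL}
2U(x)+V(x)=c,\qquad |x|\le1.
\end{equation}
Moreover, $\mu$ is the equilibrium measure for the potential $V_{\rm h}$ that equals $V$ on $|x|\le1$ and $+\infty$ elsewhere.
\smallskip
\item[\textup{(ii)}] \textup{\textbf{(Soft wall)}} Assume that \eqref{V} converges on all of $\R^d$, or more generally that $V$ has been extended continuously to $\R^d$. Then $\mu$ is the equilibrium measure for $V$ if and only if, for all $|x|\ge1$,
\begin{equation}\label{ineq}
2g(x)+2d\sum_{n=1}^\infty b_n\bigg(\sum_{k=0}^\infty\frac{a_k}{2k+d+2n}\bigg)\frac1{|x|^{2n+s}}+V(x)\ge c.
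\end{equation}
\end{itemize}
\end{thm}

\begin{rem}[Comparison of notation]
For $s\ne0$ we have
\[
b_n=\frac1s\,\frac{(\frac s2)_n(\frac{s-d}2+1)_n}{(\frac d2)_n\,n!},
\]
and by \eqref{norm} the term $2g(x)$ in \eqref{ineq} is the term $n=0$ of the series in \cite[Theorem~2.1(ii)]{BFMS26}. Thus Theorem~\ref{Thm_main} is that theorem. Its formulas are to be read as limits at $s=d-2$ and at $s=0$, and we have written these limits out. The second line of \eqref{V} is the termwise limit of the first, as in \cite[Remark~1]{BFMS26}. At $s=0$, one first subtracts $2/s$ from both sides of \eqref{EL} and \eqref{ineq}.
\end{rem}

\subsection{The hypergeometric identity}

The identity \cite[Lemma~3.3]{BFMS26} is not used in our proof, but follows from it.

\begin{cor}[\textbf{An identity between two ${}_3F_2$ series}]\label{Cor_3F2}
Let $d\ge1$, $s\in(d-2,d)$ with $s\neq0$, and $k\in\mathbb Z_{\ge0}$. Then
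\begin{equation}\label{3F2}
\sum_{n=0}^\infty\frac{(\frac s2)_n(\frac{s-d}2+1)_n}{(\frac d2)_n\,n!}\,\frac1{2k+d+2n}
=\sum_{n=0}^\infty\frac{(\frac s2)_n(\frac{s-d}2+1)_n}{(\frac d2)_n\,n!}\,\frac1{2k+d-s-2n}.
\end{equation}
\end{cor}

This expresses the continuity of $U$ across the unit sphere. The opposite deduction, from \eqref{3F2} to the agreement of the two expansions of $U$ at $|x|=1$, was noted in \cite{BFMS26}.

\section{Proofs of Theorem~\ref{Thm_main} and Corollary~\ref{Cor_3F2}}

Let $\sigma$ be the uniform probability measure on the unit sphere; for $d=1$ this sphere is $\{\pm1\}$. In polar coordinates $y=t\omega$, the measure $\mu$ is $f(t)\,dt\,d\sigma(\omega)$ with
\begin{equation}
f(t)=d\sum_{k=0}^\infty a_kt^{2k+d-1},\qquad 0\le t\le1.
\end{equation}
By Abel's theorem, $\sum_k a_kt^{2k}$ converges uniformly on $[0,1]$. This justifies the termwise integrations of $f$ below. In particular, $\mu$ has mass one and
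\begin{equation}\label{U0}
2U(0)=2\int_0^1g(t)f(t)\,dt=c.
\end{equation}
Since $\mu$ has a bounded density and $g$ is locally integrable, $U$ is continuous on $\R^d$.

The proof is arranged as follows.
\begin{itemize}
\item Lemma~\ref{Lem_sphere} gives the potential of a sphere.
\item Proposition~\ref{Prop_U}, which contains the scaling argument, gives $U$.
\item Lemma~\ref{Lem_EL} is the usual Euler--Lagrange criterion.
\end{itemize}

\subsection{The potential of a sphere}

The following expansion is classical, and it also appears in \cite{BFMS26}. We read off its coefficients from iterated Laplacians, as in Pizzetti's mean value formula (see \cite[Chapter~I, \S3.9]{GS64}).

\begin{lem}\label{Lem_sphere}
For $|x|<t$,
\begin{equation}\label{sphere}
\int g(x-t\omega)\,d\sigma(\omega)=g(t)+\sum_{n=1}^\infty b_n\frac{|x|^{2n}}{t^{2n+s}}.
\end{equation}
For $|x|>t$, the integral is given by the right-hand side with $|x|$ and $t$ interchanged.
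\end{lem}

\begin{proof}
If $x=re$ with $|e|=1$ and $e\cdot\omega=\cos\theta$, then
\[
|x-t\omega|^2=r^2-2rt\cos\theta+t^2=(t-re^{i\theta})(t-re^{-i\theta}).
\]
The symmetry in $r$ and $t$ reduces the second assertion to the first, and by scaling we may take $t=1$. The binomial series (the logarithmic series if $s=0$), applied to the two factors, shows that the integral is a power series in $r$ convergent for $|r|<1$. It is even in $r$ and independent of $e$, so it equals $g(1)+\sum_{n\ge1}\beta_n|x|^{2n}$ for some $\beta_n$.

Now apply $\Delta^n$ at $x=0$. From $\Delta|x|^p=p(p+d-2)|x|^{p-2}$ and $\Delta g=(s-d+2)|x|^{-s-2}$, we have
\[
\Delta^n|x|^{2n}=4^n(\tfrac d2)_n\,n!,\qquad
\Delta^ng(x)=\tfrac12\,4^n(\tfrac s2+1)_{n-1}(\tfrac{s-d}2+1)_n\,|x|^{-s-2n}.
\]
As $|\omega|=1$, the coefficient $\beta_n$ is the quotient of these two constants, which is $b_n$.
\end{proof}

\subsection{The scaling argument}

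\begin{prop}\label{Prop_U}
For $|x|<1$,
\begin{equation}\label{inside}
U(x)-U(0)=-\tfrac12V(x).
\end{equation}
For $|x|\ge1$,
\begin{equation}\label{outside}
U(x)=g(x)+d\sum_{n=1}^\infty b_n\bigg(\sum_{k=0}^\infty\frac{a_k}{2k+d+2n}\bigg)\frac1{|x|^{2n+s}}.
\end{equation}
\end{prop}

\begin{proof}
For \eqref{outside}, integrate the second formula of Lemma~\ref{Lem_sphere} against $f(t)\,dt$ over $0<t<1$. Since $b_n\ge0$ and $f\ge0$, the sum over $n$ can be integrated termwise, even when $|x|=1$.

We turn to \eqref{inside}. If $s=d-2$, then all $b_n$ vanish. With $r=|x|$, Lemma~\ref{Lem_sphere} and an integration by parts using $g'(t)=-t^{1-d}$ give
\[
U(x)-U(0)=\int_0^r\big(g(r)-g(t)\big)f(t)\,dt=-d\sum_{k=0}^\infty\frac{a_k\,r^{2k+2}}{(2k+d)(2k+2)}=-\tfrac12V(x).
\]

Now let $d-2<s<d$ and put $\lambda_k:=2k+d-s$. The numbers $\lambda_k$ lie at a fixed positive distance from the even integers. For $|x|<\tau\le1$, define
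\[
W_\tau(x):=\int_{|y|<\tau}\big(g(x-y)-g(y)\big)\,d\mu(y),\qquad
S_\tau(x):=d\sum_{n=1}^\infty b_n|x|^{2n}\sum_{k=0}^\infty\frac{a_k\,\tau^{\lambda_k-2n}}{\lambda_k-2n}.
\]
Then $W_1=U-U(0)$ and $S_1=-\frac12V$, so we must show that $D:=W_1-S_1$ is zero. For $\tau<1$ the double series $S_\tau(x)$ converges absolutely, because $\sum_nb_n(|x|/\tau)^{2n}$ and $\sum_k|a_k|\tau^{2k}$ are finite.

\smallskip
\noindent\emph{Step 1: the radius does not matter.}
Let $|x|<\tau<1$. The series \eqref{sphere} converges uniformly for $t\in[\tau,1]$. Integrating it over this interval gives
\begin{equation}\label{shell}
\begin{split}
W_1(x)-W_\tau(x)&=\sum_{n=1}^\infty b_n|x|^{2n}\int_\tau^1\frac{f(t)}{t^{2n+s}}\,dt\\
&=d\sum_{n=1}^\infty b_n|x|^{2n}\sum_{k=0}^\infty a_k\frac{1-\tau^{\lambda_k-2n}}{\lambda_k-2n}=S_1(x)-S_\tau(x).
\end{split}
\end{equation}
Hence
\begin{equation}\label{indep}
D(x)=W_\tau(x)-S_\tau(x)\qquad\text{whenever }|x|<\tau\le1.
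\end{equation}
The normalisation \eqref{norm} played no part in this step.

\smallskip
\noindent\emph{Step 2: a single monomial.}
Suppose that $a_k=1$ for one index $k$ and that all other coefficients are zero. The kernel $g(x-y)-g(y)$ is homogeneous of degree $-s$ in $(x,y)$, also when $s=0$. Therefore $W_\tau(\tau x)=\tau^{\lambda_k}W_1(x)$, and clearly $S_\tau(\tau x)=\tau^{\lambda_k}S_1(x)$. By \eqref{indep},
\[
D(\tau x)=\tau^{\lambda_k}D(x),\qquad |x|<1,\quad 0<\tau\le1.
\]
Since $D$ is radial, $D(x)=C|x|^{\lambda_k}$ for some constant $C$.

On the other hand, $D$ is $C^\infty$ near the origin. Indeed, $S_1$ is a convergent power series in $|x|^2$. For $W_1$, use a cutoff to write $|y|^{2k}\mathbf 1_{\{|y|\le1\}}$ as a function in $C_c^\infty(\R^d)$ plus a bounded, compactly supported function that vanishes near $0$. The convolution of $g$ with either one is smooth near $0$. But $|x|^{\lambda_k}$ is not smooth at $0$, because $\lambda_k$ is not an even integer. So $C=0$, and by \eqref{indep} we have $W_\tau=S_\tau$ for every monomial and every $\tau$.

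\smallskip
\noindent\emph{Step 3: the general density.}
Given $|x|<1$, choose $\tau\in(|x|,1)$. By absolute convergence, $W_\tau(x)$ and $S_\tau(x)$ are the sums over $k$ of $a_k$ times the corresponding quantities for the monomials. They agree by Step~2, and \eqref{indep} gives $D(x)=0$.
\end{proof}

\begin{rem}[Finite parts]
The inner sum in $S_\tau$, multiplied by $d$, is the Hadamard finite part of $\int_0^\tau t^{-2n-s}f(t)\,dt$. Excluding a homogeneous remainder by its degree, as in Step~2, is a familiar device in the theory of homogeneous distributions; cf.\ \cite[Chapter~I, \S3]{GS64}.
\end{rem}

\begin{rem}[Unbounded densities]
Formula \eqref{inside}, including the convergence of $V(x)$ for $|x|<1$, needs only \eqref{norm} and the non-negativity of $\sum_ka_kt^{2k}$ on $[0,1)$. Indeed, convergence at $t=1$ was used only to evaluate the integrals in \eqref{shell}. By \eqref{norm} and Abel's test, $\sum_ka_k/(\lambda_k-2n)$ converges. So one can integrate over $[\tau,\tau']$ and let $\tau'\uparrow1$, using monotone convergence and Abel's limit theorem. This covers the densities proportional to $(1-|x|^2)^\alpha$ with $-1<\alpha<0$, whose coefficients are not admissible.
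\end{rem}

\subsection{Completion of the proofs}

As in \cite{BFMS26}, the passage from $U$ to the minimiser is by Frostman's criterion \cite{Fr35}. We need it also for $s\le0$ and with no growth condition on $V$, so the standard proof is included in Appendix~\ref{App}.

\begin{lem}\label{Lem_EL}
Let $K$ be the closed unit ball or $\R^d$. Let $V$ be continuous on $K$ and equal to $+\infty$ outside $K$, and suppose that $2U+V=c$ on the closed unit ball. Then $\mu$ is the equilibrium measure for $V$ if and only if $2U+V\ge c$ on $K$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
By \eqref{U0} and \eqref{inside}, the equality \eqref{EL} holds for $|x|<1$. It extends to $|x|=1$, since $U$ is continuous and, by Abel's theorem, so is $V$. Lemma~\ref{Lem_EL} with $K$ the closed unit ball now gives (i). By \eqref{outside}, the left-hand side of \eqref{ineq} is $2U(x)+V(x)$, so Lemma~\ref{Lem_EL} with $K=\R^d$ gives (ii).
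\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_3F2}]
Take $a_k=(2k+d)/d$ and all other coefficients zero. This sequence is admissible, since $b_n=O(n^{s-d})$ and $s<d$. At $|x|=1$, the two expressions \eqref{outside} and \eqref{EL} for $sU(x)/(2k+d)$ are the two sides of \eqref{3F2}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{Lem_EL}}\label{App}

Let $\nu\ne\mu$ be a probability measure on $K$ in the domain of $I_V$, and put $\eta=\nu-\mu$. The kernel $g(x-y)$ is integrable for $\mu\otimes\mu$ and for $\nu\otimes\nu$. It is also integrable for $\nu\otimes\mu$. To see this, choose $y_0$ such that $g(\cdot-y_0)$ is $\nu$-integrable, and note that $\int|g(x-y)|\,d\mu(y)\le C(1+|g(x-y_0)|)$ because $\mu$ has a bounded density and compact support. Expanding \eqref{energy} then gives, for $0<\varepsilon\le1$,
\begin{equation}\label{expand}
I_V[\mu+\varepsilon\eta]-I_V[\mu]=\varepsilon\int(2U+V-c)\,d\nu+\varepsilon^2\iint g(x-y)\,d\eta(x)\,d\eta(y).
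\end{equation}

The last integral is strictly positive. Indeed, for $s>-2$,
\[
g(x)-g(1)=\frac1{2\Gamma(1+\frac s2)}\int_0^\infty\big(e^{-u|x|^2}-e^{-u}\big)u^{\frac s2-1}\,du,
\]
as one checks by differentiating in $|x|$. For each $x$ the integrand has constant sign, so Fubini's theorem applies. Since $\eta$ has total mass zero,
\[
\iint g(x-y)\,d\eta(x)\,d\eta(y)=\frac1{2\Gamma(1+\frac s2)}\int_0^\infty u^{\frac s2-1}\iint e^{-u|x-y|^2}\,d\eta(x)\,d\eta(y)\,du.
\]
The inner double integral is a positive multiple of $\int e^{-|\xi|^2/(4u)}|\widehat\eta(\xi)|^2\,d\xi$, which is positive because $\eta\ne0$.

If $2U+V\ge c$ on $K$, then \eqref{expand} with $\varepsilon=1$ gives $I_V[\nu]>I_V[\mu]$. Otherwise $K=\R^d$ and, by continuity, $2U+V<c$ on some small ball. Taking $\nu$ uniform on that ball makes \eqref{expand} negative for small $\varepsilon$, so $\mu$ is not a minimiser. \qed

\end{document}
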